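\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,left=2.55cm,right=2.55cm,top=2.2cm,bottom=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Um}{{\rm Um}}
\newcommand{\Row}{{\rm Row}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\KMW}{{\mathbf K}^{\rm MW}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\wt}{\widetilde}

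\begin{document}
\title{A smoothing lemma for higher Chow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic cycles, moving lemma, higher Chow group, smoothing of cycles, complete intersection, unimodular row}
\subjclass[2020]{Primary 14C25; Secondary 19E15, 14F42}

\begin{abstract}
We show that every class in every higher Chow group of a smooth semi-local scheme is an integral combination of smooth complete intersections transverse to all faces, when the ground field is infinite and either has positive characteristic or contains $\sqrt{-1}$. This was known for relative $0$-cycles. We deduce it from the fact that motivic cohomology of weight $q$ is a quotient of the singular homology of the space of unimodular rows of length $q$. Over any infinite field, we smooth twice every class of positive cohomological degree. On projective varieties, we show that smoothing fails even below the middle dimension.
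\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The moving lemmas of Chow and Bloch control the position of a cycle, but they say nothing about its singularities. Krishna and Park \cite{KP} took up the question of when a higher Chow cycle can be moved to a smooth one. They showed that this is possible for relative $0$-cycles over a smooth semi-local scheme $V$ over an infinite perfect field. For Bloch's higher Chow groups, that statement goes back to Elbaz-Vincent and M\"uller-Stach \cite{EVMS}. Relative $0$-cycles account only for the groups $\CH^n(V,n)$, which are generated by Milnor symbols. The rest of the motivic cohomology of $V$, such as the indecomposable $K_3$ of a field, is carried by cycles of positive relative dimension. To smooth such a cycle, one must smooth its components and all their faces at once, and keep the cancellations that make its boundary vanish.

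In this article we smooth higher Chow cycles of every dimension and codimension over $V$, with integer coefficients. The components can moreover be cut out by as many equations as their codimension.

We first state the results and compare them with earlier work. We then describe the proofs.

\subsection{The smoothing lemma}\label{sec:smoothing}
Call a field $k$ \emph{exceptional} if it has characteristic zero and some automorphism of $k(\mu_{2^\infty})$ over $k$ inverts every $2$-power root of unity. Fields of positive characteristic are non-exceptional. So are fields containing $\sqrt{-1}$, or $\sqrt{-2}$, or $\Q_p$ with $p$ odd. Formally real fields are exceptional.

Let $z^q(V,\bullet)$ be Bloch's simplicial cycle complex, with homology $\CH^q(V,n)=H^{2q-n}(V,\Z(q))$. We call a cycle in $z^q(V,n)$ \emph{smooth} if each of its components is smooth over $k$ and meets every face of $V\times\Delta^n$ transversely. Roughly, an \emph{sci-cycle} is a $\Z$-linear combination of smooth complete intersections
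\[
\{f_1=\cdots=f_q=0\}\subset V\times\Delta^n
\]
which are transverse to all faces and to their fibers over the closed points of $V$ (see Definition \ref{defn:sci}). An sci-cycle is smooth. Our main result is the following.

\begin{thm}[The smoothing lemma]\label{thm:Main-1}
Let $k$ be an infinite non-exceptional field and let $V$ be a smooth semi-local $k$-scheme. Let $q\ge1$ and $n\ge0$ be integers. Then every class in $\CH^q(V,n)$ is represented by an sci-cycle.
\end{thm}

To our knowledge, this is new already for $V=\Spec\C$. No prime is inverted, and resolution of singularities is not used. For the remaining infinite fields, we lose at most a factor of $2$ in positive cohomological degrees.

\begin{thm}\label{thm:Main-2}
Let $k$ be any infinite field and let $V$ be a smooth semi-local $k$-scheme. If $n<2q$ and $x\in\CH^q(V,n)$, then $2x$ is represented by a smooth cycle.
\end{thm}

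The groups with $n\ge 2q\ge 2$, which this leaves out, vanish if the Beilinson--Soul\'e conjecture holds.

For ordinary cycles on projective varieties, smoothing is a classical problem of Borel and Haefliger. Hironaka \cite{Hi} and Kleiman \cite{Kl} obtained positive results in low dimensions and with rational coefficients in a range, respectively. Hartshorne, Rees and Thomas \cite{HRT} found the first counterexample. Koll\'ar and Voisin \cite{KV} proved that, in characteristic zero, a cycle can be smoothed whenever its dimension is less than its codimension. For higher Chow groups of a field, the related problem of finding linear representatives was studied by Gerdes \cite{Ge} in dimension one; see \cite{Li} for number fields and rational coefficients.

The theorem of Koll\'ar and Voisin does not extend to higher Chow groups. In particular, the semi-local hypothesis in Theorems \ref{thm:Main-1} and \ref{thm:Main-2} cannot be dropped.

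\begin{thm}\label{thm:Main-3}
For every prime $\ell$, there are a smooth projective complex variety $X$, an integer $q$ with $\dim X+1-q<q$, and a class of order $\ell$ in $\CH^q(X,1)$ which is not represented by a smooth cycle.
\end{thm}

\subsection{The presentation by unimodular rows}\label{sec:rows}
Theorems \ref{thm:Main-1} and \ref{thm:Main-2} come from a statement in which no cycles appear. Put $U_q=\A^q\setminus\{0\}$. Let $\Um_q(V)$ be the simplicial set whose $n$-simplices are the morphisms $V\times\Delta^n\to U_q$, that is, the unimodular rows of length $q$ on $V\times\Delta^n$. The fundamental class $u_q\in H^{2q-1}(U_q,\Z(q))$ can be evaluated on the singular homology of this simplicial set (see \S\ref{sec:cycle-map}).

\begin{thm}\label{thm:Main-4}
Let $k$ be an infinite non-exceptional field and let $V$ be a smooth semi-local $k$-scheme. Then for all $q\ge1$ and $r\ge0$, the map
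\[
u_*:\wt H_r(\Um_q(V),\Z)\to H^{2q-1-r}(V,\Z(q))
\]
is surjective.
\end{thm}

The target is the reduced homology of the complex of finite correspondences from $V\times\Delta^\bullet$ to $U_q$. The theorem thus says that single-valued maps already produce all of motivic cohomology. For instance, over an infinite perfect non-exceptional field, Morel's $\A^1$-homology sheaves of $U_q$ map onto its Suslin homology sheaves in every degree.

\subsection{Outline of proofs and remarks}\label{sec:Outline}
Unlike a cycle, a row of polynomials can be perturbed freely while its faces are kept fixed. In \S\ref{sec:sci}, we use this to show that every class in the image of $u_*$ is represented by an sci-cycle. The proof of Theorem \ref{thm:Main-4} then has two parts.

In \S\ref{sec:bounded}, we show that the cokernel of $u_*$ has finite exponent, and that its kernel has finite exponent for $r\le 2q-3$. We start from the rational description of $U_q$ by Asok, Fasel and Hopkins \cite{AFH}, and like them we use Suslin's matrices to compare $U_q$ with $K$-theory.

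In \S\ref{sec:finite}, we show that the reduction of an integral class modulo a prime power is in the image of $u_*$ with finite coefficients. By the norm residue theorem, such a reduction is the transfer, from a cyclotomic cover, of a sum of symbols times a power of the Bott element. This way of generating \'etale cohomology is Kahn's \cite{Ka1,Ka2}. We realize each such transfer by a map to $U_q$, using the geometric form of the Bass--Tate transfer found in Morel's book \cite{Mo}. The maps must be built without suspending $U_q$, and this needs care for the groups $H^1(V,\Z(q))$.

We put the two parts together in \S\ref{sec:MR}. The obstruction to lifting a class lies in a group of finite exponent by the first part. It is divisible by every prime power by the second. Hence it is zero. A rational statement would not suffice here, because motivic cohomology contains divisible torsion.

We add some remarks on what is left open. The ground field must be infinite for our Bertini argument and for the choice of primitive elements. We do not know whether the factor $2$ in Theorem \ref{thm:Main-2} is ever needed. We do not treat the additive higher Chow groups of \cite{KP}. Finally, the generation of $\CH^n(V,n)$ by symbols is one of our inputs, so we give no new proof in that range.

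\subsection{Conventions}\label{sec:Conven}
A \emph{smooth semi-local $k$-scheme} is the localization $V=\Spec R$ of a smooth affine $k$-scheme at a finite set of points, which need not be closed. Functors on smooth schemes are extended to cofiltered limits of smooth affine schemes by taking colimits. We write $\Delta^n=\Spec k[t_0,\dots,t_n]/(\sum t_i-1)$ and $\Delta^n_V=V\times\Delta^n$. A \emph{face} of $\Delta^n$ is defined by the vanishing of some, possibly none, of the $t_i$. An abelian group or sheaf is \emph{bounded} if it is killed by a positive integer. We point $U_q$ at $(1,0,\dots,0)$.

\section{The sci-cycles}\label{sec:sci}
In this section, $k$ is any infinite field and $V$ is a smooth semi-local $k$-scheme. We define the sci-cycles and relate them to unimodular rows.

\subsection{Higher Chow groups and cohomology with supports}\label{sec:supports}
A closed subset $W\subset\Delta^n_V$ is \emph{$j$-admissible} if $W\cap(V\times F)$ has codimension at least $j$ in $V\times F$ for every face $F$. The group $z^j(V,n)$ of \cite{Bl} is free on the irreducible $j$-admissible subsets of codimension $j$.

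Let $E$ be a presheaf of spectra or of complexes on smooth schemes. Write $E_W(Y)$ for the homotopy fiber of $E(Y)\to E(Y\setminus W)$. Let $E^{(j)}(V)$ be the realization of the simplicial object $n\mapsto\varinjlim_W E_W(\Delta^n_V)$, where $W$ runs over the $j$-admissible subsets. We need two known cases.

First let $E=R\Gamma(-,\Z(q))[2q]$. For $q$-admissible $W$, purity shows that $E_W(\Delta^n_V)$ is concentrated in degree zero, where it is the group of codimension $q$ cycles supported on $W$. Thus $E^{(q)}(V)=z^q(V,\bullet)$. Forgetting supports gives a quasi-isomorphism
\begin{equation}\label{eqn:comparison}
z^q(V,\bullet)=E^{(q)}(V)\xrightarrow{\ \simeq\ }E^{(0)}(V)\simeq E(V)
\end{equation}
by \cite[Theorems 7.1.1, 9.0.3 and 10.5.1]{Le}. We use it to identify $\CH^q(V,n)$ with $H^{2q-n}(V,\Z(q))$.

Next let $E=K$ be algebraic $K$-theory. Then $K^{(0)}(V)\simeq K(V)$. By \cite{FS} and \cite[Theorem 6.4.2]{Le}, taking the codimension $j$ cycle of a coherent sheaf gives a fiber sequence
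\begin{equation}\label{eqn:tower}
K^{(j+1)}(V)\to K^{(j)}(V)\xrightarrow{\ {\rm cyc}\ }z^j(V,\bullet).
\end{equation}
Both statements pass from perfect ground fields to arbitrary ones by a limit argument.

\subsection{Rows in general position}
Let $\Row_q(V)$ be the simplicial abelian group $n\mapsto\mathcal O(\Delta^n_V)^q$. It is contractible, so it is a contractible Kan complex. It contains $\Um_q(V)$. We view a row $f$ as a morphism $\Delta^n_V\to\A^q$, and write $Z(f)$ for its scheme of zeros.

\begin{defn}\label{defn:sci}
A row $f\in\mathcal O(\Delta^n_V)^q$ is \emph{transverse} if, for every face $F$ and every closed point $x\in V$, the restrictions of $f$
\[
V\times F\to\A^q_k\qquad\text{and}\qquad x\times F\to\A^q_{k(x)}
\]
have surjective differential at each of their zeros. An \emph{sci-cycle} in $z^q(V,n)$ is a $\Z$-linear combination of cycles $[Z(f)]$ with $f$ transverse.
\end{defn}

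If $f$ is transverse, then $Z(f)\cap(V\times F)$ is empty or smooth of codimension $q$ in $V\times F$, for each face $F$. A degeneracy map sends each face smoothly onto a face. So the transverse rows form a simplicial subset $\Row^{\tr}_q(V)$ of $\Row_q(V)$. It contains $\Um_q(V)$, and $f\mapsto[Z(f)]$ is a map of complexes
\begin{equation}\label{eqn:zero-locus}
\Z[\Row^{\tr}_q(V)]/\Z[\Um_q(V)]\to z^q(V,\bullet).
\end{equation}

\begin{lem}\label{lem:Bertini}
Let $f\in\mathcal O(\Delta^n_V)^q$ be a row whose restrictions to the proper faces are transverse. Then there is a transverse row with the same restrictions to the proper faces. Consequently, $\Row^{\tr}_q(V)$ is contractible.
\end{lem}

\begin{proof}
Write $V$ as a localization of a smooth affine $k$-scheme $X$ such that $f$ is defined on $X\times\Delta^n$. Let $\Lambda$ be the $k$-linear span of $1$ and a finite set of generators of the $k$-algebra $\mathcal O(X\times\Delta^n)$. Put $\delta=t_0\cdots t_n$ and $O=\{\delta\ne0\}\subset\Delta^n$. We claim that $f+\delta h$ is transverse for general $h\in\Lambda^q$.

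This row agrees with $f$ on the proper faces. At a zero which lies on a proper face, its differential is already surjective along that face. So we only need to consider $Y=X\times O$ over $k$, and $Y=x\times O$ over $k(x)$ for the finitely many closed points $x\in V$.

We may take $Y$ to be of pure dimension $d$. Fix a geometric point $y$ of $Y$. The affine-linear map which sends $h$ to the $1$-jet of $f+\delta h$ at $y$ is surjective. The jets with value zero and non-surjective differential have codimension $q+\max(d-q+1,0)\ge d+1$. Hence the set of $h$ that fail at some point of $Y$ is not Zariski dense. As $k$ is infinite, the $k$-points of the affine space $\Lambda^q$ remain dense after any field extension. This proves the claim.

A map $\partial\Delta[n]\to\Row^{\tr}_q(V)$ extends to an $n$-simplex of $\Row_q(V)$, and therefore to one of $\Row^{\tr}_q(V)$. This gives the last assertion.
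\end{proof}

\subsection{The cycle map}\label{sec:cycle-map}
Let ${\rm th}\in H^{2q}_{\{0\}}(\A^q,\Z(q))$ be the class of the origin. Let $u=u_q\in\wt H^{2q-1}(U_q,\Z(q))$ be the reduced class whose boundary is ${\rm th}$. Pulling $u$ back along simplices gives a map in the derived category of abelian groups
\begin{equation}\label{eqn:u}
u_*:\wt C_*(\Um_q(V),\Z)\to R\Gamma(\Delta^\bullet_V,\Z(q))[2q-1]\simeq R\Gamma(V,\Z(q))[2q-1].
\end{equation}
We also write $u_*$ for the induced maps on homology, with integral or finite coefficients.

\begin{prop}\label{prop:cycle-map}
Let $z$ be a reduced singular $(n-1)$-cycle of $\Um_q(V)$. Then $z=\partial(\sum a_if_i)$ for some integers $a_i$ and transverse rows $f_i$ on $\Delta^n_V$. For any such expression, the sci-cycle $\sum a_i[Z(f_i)]$ has zero boundary and represents $\pm u_*[z]\in\CH^q(V,n)$.
\end{prop}

\begin{proof}
The expression exists by Lemma \ref{lem:Bertini}, and the boundary vanishes by \eqref{eqn:zero-locus}.

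Represent $\Z(q)[2q]$ by a fibrant complex $I$ of injective Nisnevich sheaves on smooth schemes. Then cohomology with supports is computed by sections of $I$ with supports. In particular, ${\rm th}$ is represented by a cocycle in $I(\A^q)$ which vanishes on $U_q$. So $f\mapsto f^*{\rm th}$ is a map of complexes
\[
\Z[\Row_q(V)]/\Z[\Um_q(V)]\to{\rm Tot}\,I(\Delta^\bullet_V).
\]
On homology it is $\pm u_*\circ\partial$, by the definition of $u$. If $f$ is transverse, then $f^*{\rm th}$ is supported on the $q$-admissible set $Z(f)$, and its class with supports is $[Z(f)]$. Thus, on transverse rows, this map is the composite of \eqref{eqn:zero-locus} and \eqref{eqn:comparison}.
\end{proof}

\section{The cycle map up to bounded torsion}\label{sec:bounded}
The aim of this section is Proposition \ref{prop:bounded}, which bounds the kernel and the cokernel of $u_*$.

\subsection{The Set-up}\label{sec:Set-up}
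The following assumptions hold throughout \S\ref{sec:bounded} and \S\ref{sec:finite}.

(1) \emph{The fields:} $k_0$ is a perfect non-exceptional field, and $k$ is an infinite field which is finitely generated over $k_0$. In particular, $k_0$ is not formally real.

(2) \emph{The scheme:} $V=\Spec R$ is a connected smooth semi-local $k$-scheme. It is then also a localization of a smooth $k_0$-scheme, and all its residue fields are infinite.

(3) \emph{The spaces:} We fix $q\ge2$. We work in the pointed $\A^1$-homotopy category over $k_0$ of \cite{MV}. We write $\bpi_r$ for $\A^1$-homotopy sheaves and $T$ for $S^1\wedge\G_m$.

\subsection{Results from $\A^1$-homotopy theory}\label{sec:facts}
We collect the results that we use. All except (E) hold over any perfect field $k_0$.

(A) There is an equivalence $U_q\simeq T^{\wedge(q-1)}\wedge\G_m$ \cite{MV}. Under it, $u_q$ is up to sign the product of the canonical generators of the motivic cohomology of the factors.

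(B) (Morel \cite[Chapters 3, 6, 7]{Mo}; for finite $k_0$ one also needs \cite{HK}.) Abelian homotopy sheaves $\bpi_r$, $r\ge1$, are strictly $\A^1$-invariant. For $a\ge2$ and $b\ge1$, and also for $(a,b)=(1,2)$, the first nontrivial homotopy sheaf of $S^a\wedge\G_m^{\wedge b}$ is $\bpi_a=\KMW_b$. A point $(c_1,\dots,c_b)$ of $\G_m^b$ gives the symbol $[c_1]\cdots[c_b]$. Writing $\mathbf M_{-c}$ for the $c$-fold contraction, we have $(\KMW_b)_{-c}=\KMW_{b-c}$, and ${\rm Hom}(\KMW_b,\mathbf M)=\mathbf M_{-b}(k_0)$ for every strictly $\A^1$-invariant sheaf $\mathbf M$.

(C) (Asok--Hoyois--Wendt \cite[\S4.2]{AHW}.) The simplicial set $\Um_q(V)$ is weakly equivalent to the space of sections over $V$ of the $\A^1$-localization of $U_q$. So, for a finite pointed complex $P$, morphisms $V_+\wedge P\to U_q$ are the same as pointed homotopy classes of maps $P\to\Um_q(V)$.

(D) (The Bloch--Ogus--Gabber theorem \cite{CTHK}, applied over the infinite field $k$.) Strictly $\A^1$-invariant sheaves have no higher Nisnevich cohomology on $V$. It follows that $H^i(V,\Z(q))=0$ for $i>q$, that $\pi_r(\Um_q(V))=\bpi_r(U_q)(V)$, and that $\Um_q(V)$ is $(q-2)$-connected. The fiber sequences $\SL_N\to\SL_{N+1}\to U_{N+1}$ and the representability of $K$-theory also give $\bpi_r(\SL_N)(V)=K_{r+1}(V)$ for $1\le r\le N-2$.

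(E) (Asok--Fasel--Hopkins \cite[Theorem 5.3.3]{AFH}.) Since $k_0$ is not formally real, the map $u:U_q\to K(\Z(q),2q-1)$ is a rational equivalence. That is, it induces isomorphisms $\bpi_r(U_q)\otimes\Q\simeq\mathcal H^{2q-1-r}(\Q(q))$ for all $r\ge1$.

\subsection{Chern classes}
For $j\ge 1$, the Chern class $c_j$ is a pointed map $\Omega^\infty K\to K(\Z(j),2j)$. It induces homomorphisms $c_j:K_n(V)\to\CH^j(V,n)$ for $n\ge1$. The next lemma is a standard consequence of Riemann--Roch without denominators. We include the proof because we need finite exponents.

\begin{lem}\label{lem:Chern}
Let $n\ge2$. Then the cokernel of $c_q:K_n(V)\to\CH^q(V,n)$ and the subgroup $\bigcap_{j\ge1}\ker(c_j)$ of $K_n(V)$ are bounded.
\end{lem}

\begin{proof}
For $a\ge1$, put $G^j_a=\pi_aK^{(j)}(V)$. This group vanishes for $j>a+\dim V$, because then there are no nonempty $j$-admissible sets in simplicial degrees $\le a$. Let $\iota:G^j_a\to K_a(V)$ forget the supports. We first show that
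\begin{equation}\label{eqn:RR}
c_j\circ\iota=(-1)^{j-1}(j-1)!\,{\rm cyc}\quad\text{on }G^j_a,\qquad j\ge1.
\end{equation}
For $j$-admissible $W$, the map $c_j$ induces a map from $\Omega^\infty K_W(\Delta^m_V)$ to the discrete group of codimension $j$ cycles supported on $W$. Such a map is determined by its effect on $\pi_0$. This can be computed at the generic points of $W$, where it is $(-1)^{j-1}(j-1)!\,{\rm cyc}$ by Riemann--Roch without denominators \cite[Theorem 3.1]{Gi}. The spectra $K_W(\Delta^m_V)$ are connective, so $\Omega^\infty$ commutes with their realization. This proves \eqref{eqn:RR}.

Now let $j\ge1$, and let $y\in G^j_a$ be such that all Chern classes of $\iota(y)$ vanish. By \eqref{eqn:RR} and \eqref{eqn:tower}, the element $(j-1)!\,y$ lifts to $G^{j+1}_a$. The lift has the same property. Repeating this, we see that $y$ is killed by $\prod_{i=j}^{a+\dim V}(i-1)!$.

The map $G^1_n\to K_n(V)$ is onto, since $\CH^0(V,n)=0$. This gives the second assertion. By \eqref{eqn:tower}, the cokernel of ${\rm cyc}:G^q_n\to\CH^q(V,n)$ embeds in the kernel of $\iota$ on $G^{q+1}_{n-1}$, so it is bounded. The first assertion now follows from \eqref{eqn:RR}.
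\end{proof}

\subsection{Maps to $U_q$}\label{sec:maps}
Let $\pr:\SL_q\to U_q$ take a matrix to its first column. The quadric $Q=\{\sum_{i=1}^qx_iy_i=1\}$ is $\A^1$-equivalent to $U_q$ via $(x,y)\mapsto x$. By a theorem of Suslin \cite{Su}, there is a matrix in $\SL_q(\mathcal O(Q))$ with first column $(x_1,x_2,x_3^2,\dots,x_q^{q-1})$. Multiply it on the right by the inverse of its value at the base point, which does not change the first column. We get a pointed map
\[
s:U_q\to\SL_q\qquad\text{with}\qquad s^*\pr^*u=(q-1)!\,u.
\]

Let $\bar c_j\in\wt H^{2j-1}(\SL_N,\Z(j))$ be the class obtained by looping $c_j$. Under (D), it induces $c_j$ on $K_{r+1}(V)$. The top Chern class is the transgression of $u$ in the fibration $U_q\to B\SL_{q-1}\to B\SL_q$. Hence
\begin{equation}\label{eqn:Euler}
\bar c_q|_{\SL_q}=\pm\pr^*u.
\end{equation}

\begin{lem}\label{lem:retraction}
For every $N\ge q$, there are an integer $d\ge1$ and a map $\rho:\SL_N\to U_q$ such that $\rho^*u=d\,\bar c_q$.
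\end{lem}

\begin{proof}
For $t\ge1$, let $g_t:U_q\to U_q$ be the composite of $s$, the $t$-th power map of $\SL_q$, and $\pr$. The power map is multiplication by $t$ on homotopy sheaves, so $(g_t)_*=t\,(g_1)_*$ on every $\bpi_r(U_q)$. Since $U_q$ is a suspension, we also have $g_t^*u=t(q-1)!\,u$.

Let $\mathcal U$ be the $\A^1$-localization of $U_q$, and let $\mathcal T$ be the homotopy colimit of $\mathcal U\xrightarrow{g_1}\mathcal U\xrightarrow{g_2}\cdots$. Put $d_t=\prod_{a<t}a(q-1)!$. The classes $u/d_t$ on the successive terms are compatible, so they define a map
\[
\mathcal T\to K(\Q(q),2q-1)
\]
of connected spaces. The sheaves $\bpi_r(\mathcal T)$ are uniquely divisible, because the $t$-th transition map is $t$ times a homomorphism. Thus $\bpi_r(\mathcal T)=\varinjlim\bpi_r(U_q)\otimes\Q$. By (E), each term of this colimit maps isomorphically to $\bpi_rK(\Q(q),2q-1)$. So the displayed map is an equivalence.

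The class $\bar c_q$ therefore defines a map $\SL_N\to\mathcal T$. As smooth schemes are compact objects, it factors through some term. We get $\rho$ such that $\rho^*u-d_t\bar c_q$ is torsion. Composing $\rho$ with a suitable $g_a$ removes the torsion.
\end{proof}

\begin{lem}\label{lem:self-map}
Let $\phi:U_q\to U_q$ be a map with $\phi^*u\ne0$. Then the kernel of $\phi_*$ on $\bpi_r(U_q)$ is bounded for $1\le r\le2q-3$.
\end{lem}

\begin{proof}
Let $\bpi^s_r(U_q)=\varinjlim_a\bpi_{r+a}(S^a\wedge U_q)$. We first show that the kernel of the stabilization $\bpi_r(U_q)\to\bpi^s_r(U_q)$ is bounded. For $q=2$ we have $r=1$, and both sheaves are $\KMW_2$ by (B).

Let $q\ge3$. We use the simplicial suspension theorem \cite[Theorem 6.61]{Mo} and its refinement by the EHP sequence \cite[Theorem 1]{AWW}. They show that stabilization is injective for $r\le2q-4$, and that for $r=2q-3$ its kernel is the image of a map
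\[
{\rm P}:\KMW_{2q}=\bpi_{2q-1}(S^1\wedge U_q\wedge U_q)\to\bpi_{2q-3}(U_q).
\]
By (B), ${\rm P}$ is an element of $\bpi_{2q-3}(U_q)_{-2q}(k_0)$. By (E), the rationalization of this group is $\mathcal H^2(\Q(q))_{-2q}(k_0)$. This vanishes, since each contraction lowers the weight by one. So ${\rm P}$ has finite order, and its image is bounded.

By (B), the $S^1$-stable endomorphisms of $U_q$ form the Grothendieck--Witt ring ${\rm GW}(k_0)$. As $k_0$ is not formally real, ${\rm GW}(k_0)\otimes\Q=\Q$. If $\phi^*u=eu$, it follows that $\phi-e$ is stably killed by some integer $N\ge1$. So $Ne$ kills the kernel of $\phi_*$ on $\bpi^s_r(U_q)$. Together with the first step, this proves the lemma.
\end{proof}

\subsection{The kernel and the cokernel}

\begin{prop}\label{prop:bounded}
Under the Set-up of \S\ref{sec:Set-up}, the map $u_*:\wt H_r(\Um_q(V),\Z)\to H^{2q-1-r}(V,\Z(q))$ has bounded cokernel for all $r\ge1$. It has bounded kernel for $r\le2q-3$.
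\end{prop}

\begin{proof}
Put $S=\Um_q(V)$. It is connected, so we may assume $r\ge1$. Write $u_\sharp$ for the composite of $u_*$ with the Hurewicz map $\pi_r(S)\to H_r(S,\Z)$. This is the map which $u:U_q\to K(\Z(q),2q-1)$ induces on homotopy groups. Choose $N\ge\max(q,r+2)$, and let $\rho$ and $d$ be as in Lemma \ref{lem:retraction}. We regard $s$ as a map to $\SL_N$. By (D), we get maps
\[
\pi_r(S)\xrightarrow{s_*}K_{r+1}(V)\xrightarrow{\rho_*}\pi_r(S)\xrightarrow{u_\sharp}\CH^q(V,r+1).
\]
We have $u_\sharp\rho_*=d\,c_q$. So the cokernel of $u_*$ is bounded by Lemma \ref{lem:Chern}.

Suppose now that $r\le2q-3$. The class $s^*\bar c_j$ lies in $\wt H^{2j-1}(U_q,\Z(j))=\CH^{j-q}(\Spec k_0)$. It is thus zero for $j\ne q$, and it is $\pm(q-1)!\,u$ for $j=q$ by \eqref{eqn:Euler}. Hence all Chern classes vanish on $s_*(\ker u_\sharp)$, and this group is bounded by Lemma \ref{lem:Chern}. Moreover, $(\rho s)^*u=\pm d(q-1)!\,u\neq0$, so $\ker s_*$ is bounded by Lemma \ref{lem:self-map}. We conclude that $\ker u_\sharp$ is bounded.

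It remains to see that the Hurewicz map has bounded cokernel. For $q=2$ we have $r=1$, and it is onto. For $q\ge3$, the space $S$ is $(q-2)$-connected and $r\le2q-3$. So $\pi_r(S)$ maps onto the stable homotopy group $\pi^s_r(S)$, by the classical Freudenthal theorem. The Atiyah--Hirzebruch spectral sequence shows that the cokernel of $\pi^s_r(S)\to H_r(S,\Z)$ is killed by the product of the orders of the finite groups $\pi^s_1,\dots,\pi^s_r$. This finishes the proof.
\end{proof}

\section{The cycle map with finite coefficients}\label{sec:finite}
We keep the Set-up of \S\ref{sec:Set-up}. We fix a prime $\ell$ invertible in $k$ and a power $m>1$ of $\ell$. The aim of this section is Proposition \ref{prop:finite}.

Put $k'=k_0(\mu_{\ell m})$. Let $V'=\Spec R'$ be a connected component of $V\otimes_{k_0}k'$. It is a smooth semi-local $k$-scheme, and $\pi:V'\to V$ is a finite Galois cover. We write $\Tr$ for its transfer. Fix a primitive $m$-th root of unity $\zeta\in k'$. By the choice of $k'$, \emph{the element $\zeta$ is a square in $k'$}. Let $\tau\in H^0(k',\Z/m(1))=\mu_m(k')$ be the class of $\zeta$.

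\subsection{Cyclotomic transfers}
We use the norm residue theorem of Rost and Voevodsky in the following form \cite[Theorems 6.17, 6.18]{Vo}. For smooth $Y$, we have $H^a(Y,\Z/\ell^\nu(b))=H^a_{\et}(Y,\mu_{\ell^\nu}^{\otimes b})$ if $a\le b$, and $H^a(Y,\Z_{(\ell)}(b))=H^a_{\et}(Y,\Z_{(\ell)}(b))$ if $a\le b+1$. We also use that $H^i(V',\Z(i))$ is generated by symbols $\{a_1,\dots,a_i\}$ of units \cite{EVMS,Ke}.

Call $a\in R'$ \emph{primitive} if $a$ and $1-a$ are units and $R'=R[a]$. The next lemma is a variant of the results of Kahn \cite{Ka1,Ka2} on cyclotomic covers.

\begin{lem}\label{lem:cyclotomic}
Let $1\le i<q$ and put $j=q-i$. The reduction modulo $m$ of any $x\in H^i(V,\Z(q))$ is a $\Z$-linear combination of classes
\[
\Tr\big(\{a_1,\dots,a_i\}\,\tau^j\big)\in H^i(V,\Z/m(q)),
\]
where $a_1,\dots,a_i\in R'^\times$ and $a_1$ is primitive.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The reduction of $x$ is a transfer from $V'$.}

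Let $\Gamma\subset\Z_\ell^\times$ be the image of the cyclotomic character of $V$. It is procyclic and has no element of order $\ell$. For odd $\ell$, this is true of $\Z_\ell^\times$ itself. For $\ell=2$, it suffices to know that $-1\notin\Gamma$, since then $\Gamma$ embeds in $\Z_2^\times/\{\pm1\}\simeq\Z_2$. In characteristic zero, this is the hypothesis on $k_0$. In characteristic $p$, the group $\Gamma$ lies in the closure of the subgroup generated by $p$, and this closure is isomorphic to $\Z_2$.

The Galois group $G$ of $V'/V$ is the image of $\Gamma$ in $(\Z/\ell m)^\times$. Let $g$ be its order. If $\Gamma$ is finite, then $g$ is prime to $\ell$, and the transfer is onto modulo $m$. So assume that $\Gamma$ is infinite, and let $\gamma$ be a topological generator. Then $\gamma^{jg}-1$ is nonzero and divisible by $m$. Let $m'$ be the exact power of $\ell$ which divides it. Choose an integer $c\equiv\gamma^j\pmod{\ell m'}$.

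Let $\sigma\in G$ be the image of $\gamma$. The quotient of $\Z_{(\ell)}[G]$ by $\sigma-c$ is $\Z_{(\ell)}/(c^g-1)=\Z/m'$, and $\gamma$ acts on it as multiplication by $\gamma^j$. As this quotient is finite, multiplication by $\sigma-c$ is injective. We obtain an exact sequence of \'etale sheaves on $V$:
\[
0\to\pi_*\Z_{(\ell)}\xrightarrow{\ \sigma-c\ }\pi_*\Z_{(\ell)}\to\mu_{m'}^{\otimes j}\to0.
\]
By adjunction, the surjection is the composite of $\pi_*(w)$ and the trace, for a section $w$ of $\mu_{m'}^{\otimes j}$ over $V'$. The derived tensor product with $\Z(i)$ gives an exact sequence
\[
H^i_{\et}(V',\Z_{(\ell)}(i))\xrightarrow{\ y\mapsto\Tr(yw)\ }H^i_{\et}(V,\mu_{m'}^{\otimes q})\to H^{i+1}_{\et}(V',\Z_{(\ell)}(i)).
\]
The last group is $H^{i+1}(V',\Z_{(\ell)}(i))$, which is zero by (D). So the reduction of $x$ modulo $m'$ is a transfer. The same then holds modulo $m$.

\textbf{Step 2.} \emph{Generators over $V'$.}

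By the norm residue theorem, multiplication by $\tau^j$ is an isomorphism from $H^i(V',\Z/m(i))$ to $H^i(V',\Z/m(q))$. The first group is $H^i(V',\Z(i))/m$ by (D), so it is generated by symbols. It remains to write a given unit $v\in R'^\times$ as a product of two primitive elements.

The elements $a$ such that $a$ and $va^{-1}$ are primitive are the $R$-points of an open subscheme of the affine space over $R$ attached to the free module $R'$. This open subscheme meets every geometric fiber, because $R'$ is \'etale over $R$. It has an $R$-point, because $R$ is semi-local with infinite residue fields.
\end{proof}

\subsection{Symbols and Bott elements as maps of spheres}\label{sec:operators}
Let $P$ be a finite pointed complex and let $\xi\in\wt H_r(P,\Z/m)$. For a pointed space $\mathcal Y$, there is the slant product
\[
\wt H^a(\mathcal Y\wedge P,\Z(b))\to\wt H^{a-r}(\mathcal Y,\Z/m(b)),\qquad e\mapsto e/\xi.
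\]
A morphism $f:V_+\wedge P\to U_q$ gives a map $P\to\Um_q(V)$ by (C), and
\begin{equation}\label{eqn:slant}
u_*(f_*\xi)=\pm f^*u/\xi.
\end{equation}
Let $\{t\}$ be the canonical generator of $\wt H^1(\G_m,\Z(1))$.

\begin{defn}\label{defn:realized}
Let $w\ge 1$. A class $e\in H^*(V',\Z/m(w))$ is \emph{realized on $P$} if there are a morphism $\theta:V'_+\wedge\G_m\wedge P\to U_{w+1}$ and a class $\xi\in\wt H_*(P,\Z/m)$ such that $\theta^*u_{w+1}/\xi=\pm\{t\}\,e$.
\end{defn}

Suppose that $e$ and $e'$ are realized on $P$ and $P'$, by $\theta$ and $\theta'$. Using (A), we can form the following composite over $V'$:
\begin{equation}\label{eqn:compose}
\G_m\wedge P\wedge P'\xrightarrow{\theta\wedge1}T^{\wedge w}\wedge\G_m\wedge P'\xrightarrow{1\wedge\theta'}T^{\wedge(w+w')}\wedge\G_m.
\end{equation}
With the class $\xi\times\xi'$, it realizes $ee'$ on $P\wedge P'$.

Let $M=S^1\cup_me^2$ be the Moore space, and let $\xi_M\in H_2(M,\Z/m)$ be the class of its $2$-cell.

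\begin{lem}\label{lem:Bott}
We have the following.
\begin{enumerate}
\item For $a\in R'^\times$, the class $\{a\}$ is realized on $S^1$.
\item The class $\tau$ is realized on $M$.
\item The class $\tau^2$ is realized on a suspension.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\theta_a={\rm id}\wedge a:\G_m\wedge S^1\to\G_m\wedge S^1\wedge\G_m\simeq U_2$.

We prove (2) and (3) over $k'$, and then pull back to $V'$. We use the relations $[ab]=[a]+\langle a\rangle[b]$ and $[a][a]=[a][-1]$ of Milnor--Witt $K$-theory \cite[\S3.1]{Mo}. Write $\zeta=b^2$. Then $\langle\zeta\rangle=1$, and $[\zeta]=h[b]$ for the central element $h=1+\langle-1\rangle$. Also $h[-1]=[1]=0$. It follows that
\begin{equation}\label{eqn:MW}
m[\zeta]=[\zeta^m]=0\qquad\text{and}\qquad[\zeta][\zeta]=[b]\,h\,[-1]=0.
\end{equation}

By (B), the group of maps $\G_m\wedge S^1\to U_2$ over $k'$ is $\KMW_1(k')$, and $\theta_\zeta$ corresponds to $[\zeta]$ up to a unit of ${\rm GW}(k')$. By \eqref{eqn:MW}, it extends to a map $\theta:\G_m\wedge M\to U_2$. We have $\theta^*u_2=\{t\}\,e$ for a class
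\[
e\in\wt H^2(\Spec(k')_+\wedge M,\Z(1))=\wt H^1(M,k'^\times)=\mu_m(k').
\]
Restricting to $S^1\subset M$, we find $e=\zeta^{\pm1}$. Up to sign, the slant product with $\xi_M$ is the usual identification of this group with $H^0(k',\Z/m(1))$. So $e/\xi_M=\pm\tau$, which proves (2).

By \eqref{eqn:compose}, the class $\tau^2$ is realized by a map $\G_m\wedge M\wedge M\to U_3$. Its restriction to $\G_m\wedge S^1\wedge S^1$ corresponds, up to a unit, to $[\zeta][\zeta]\in\KMW_2(k')$. This is zero by \eqref{eqn:MW}. So the map factors through $\G_m\wedge P$, where $P=(M\wedge M)/(S^1\wedge S^1)$. With the image of $\xi_M\times\xi_M$, it realizes $\tau^2$ on $P$. The complex $P$ is the cone of a map $S^3\to S^3\vee S^3$, and so it is a suspension. This proves (3).
\end{proof}

\subsection{The transfer as a collapse map}
The next construction needs one suspension coordinate in the source. This is the reason for part (3) of Lemma \ref{lem:Bott}.

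\begin{lem}\label{lem:collapse}
Let $a\in R'$ be primitive. There is a morphism $\kappa:V_+\wedge S^1\to V'_+\wedge\G_m\wedge S^1$ such that
\[
(\kappa\wedge1)^*(\{t\}\,e)=\pm\Tr(\{a\}\,e)
\]
for every finite pointed complex $P$ and every motivic cohomology class $e$ of $V'_+\wedge S^1\wedge P$.
\end{lem}

\begin{proof}
Put $b=a/(a-1)$. Then $b$ and $b-1$ are units, and $a=b/(b-1)$. As $R'$ is finite over $R$, the inverse of $b-1$ lies in $R[b]$. So $R'=R[b]$. Thus $b$ defines a closed immersion $\iota:V'\to\A^1_V$ which misses the sections $0$ and $1$. Its normal bundle is trivial. Using homotopy purity \cite{MV}, we let $\kappa$ be the composite
\[
V_+\wedge S^1\simeq\A^1_V/(V\times\{0,1\})\to\A^1_V/(\A^1_V\setminus\iota(V'))\simeq V'_+\wedge T.
\]
All these data spread out to smooth $k_0$-schemes of which $V$ and $V'$ are localizations.

Write $e$ as the suspension of a class $e_0$ of $V'_+\wedge P$. Then $\{t\}e$ is, up to sign, the product of $e_0$ and the Thom class. Its pull-back is therefore the Gysin image $\iota_*e_0$ in the cohomology of $\A^1_V$ relative to $V\times\{0,1\}$.

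Now $\iota$ is the composite of the section $\iota':V'\to\A^1_{V'}$ given by $b$ and the finite \'etale map $\A^1_{V'}\to\A^1_V$. So $\iota_*e_0=\Tr(\iota'_*(1)\,e_0)$. The class $\iota'_*(1)$ lies in ${\rm Pic}(\A^1_{V'},V'\times\{0,1\})=R'^\times$. It is the class of the divisor of $y-b$, where $y$ is the coordinate of $\A^1$. Up to inversion, this class is the ratio of the values of $y-b$ at $0$ and $1$, which is $a$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:finite}
Let $1\le i<q$. The reduction modulo $m$ of any class in $H^i(V,\Z(q))$ lies in the image of
\[
u_*:\wt H_{2q-1-i}(\Um_q(V),\Z/m)\to H^i(V,\Z/m(q)).
\]
\end{prop}

\begin{proof}
Put $j=q-i$. By Lemma \ref{lem:cyclotomic}, it suffices to treat a class $\Tr(\{a_1\}\,e)$, where $a_1$ is primitive and $e=\{a_2,\dots,a_i\}\,\tau^j$. Let $\kappa$ be the map of Lemma \ref{lem:collapse} for $a_1$.

\emph{Case 1: $i\ge2$ or $j\ge2$.} We can write $e$ as a product of classes from Lemma \ref{lem:Bott}, at least one of which is of type (1) or (3). By \eqref{eqn:compose}, it is realized on a suspension $S^1\wedge P$, say by $\theta$ and $\xi$. Let $f$ be the composite
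\[
V_+\wedge S^1\wedge P\xrightarrow{\kappa\wedge1}V'_+\wedge\G_m\wedge S^1\wedge P\xrightarrow{\ \theta\ }U_q.
\]
Lemma \ref{lem:collapse} gives $f^*u/\xi=\pm\Tr(\{a_1\}\,e)$, and we conclude by \eqref{eqn:slant}.

\emph{Case 2: $i=j=1$.} Here $q=2$ and $e=\tau$. Let $\theta$ realize $\tau$ on $M$. There are $\A^1$-equivalences $U_2\simeq\SL_2\simeq\Omega B\SL_2$, where the loop space is taken after $\A^1$-localization (see \cite{AHW,Mo}). By \eqref{eqn:Euler}, they identify $u_2$ with the loop of $\pm c_2$. Consider the composite
\[
V_+\wedge S^1\wedge M\xrightarrow{\kappa\wedge1}V'_+\wedge\G_m\wedge S^1\wedge M\xrightarrow{S^1\wedge\theta}S^1\wedge\SL_2\to B\SL_2.
\]
The last arrow pulls $c_2$ back to the suspension of $\pm u_2$. Let $f:V_+\wedge M\to U_2$ be adjoint to the composite. Lemma \ref{lem:collapse} gives $f^*u_2/\xi_M=\pm\Tr(\{a_1\}\,\tau)$, and we conclude by \eqref{eqn:slant} again.
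\end{proof}

\section{The main results}\label{sec:MR}
We now prove the theorems stated in the Introduction.

\subsection{The presentation by unimodular rows}

\begin{proof}[Proof of Theorem \ref{thm:Main-4}]
For disconnected $V$, the pointed simplicial set $\Um_q(V)$ is the product of those of the components. So we may assume that $V=\Spec R$ is connected. If $q=1$, then $\Um_1(V)$ is the discrete set $R^\times$, the only nonzero target is $H^1(V,\Z(1))=R^\times$, and the claim is clear. Let $q\ge2$.

If $k$ is perfect, we take $k_0=k$. Otherwise $k$ has characteristic $p>0$ and is the filtered union of its infinite finitely generated subfields. Then $V$ is a limit of smooth semi-local schemes over such subfields. The source and target of $u_*$ commute with this limit, so we may assume that $k$ is finitely generated and take $k_0=\F_p$. In either case, we are in the Set-up of \S\ref{sec:Set-up}.

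Put $i=2q-1-r$ and let $x\in H^i(V,\Z(q))$. If $i>q$, then $x=0$. If $i=q$, then $x$ is a sum of symbols. A symbol $\{a_1,\dots,a_q\}$ comes, up to sign, from the map $V_+\wedge S^{q-1}\to\G_m^{\wedge q}\wedge S^{q-1}\simeq U_q$ defined by $a_1,\dots,a_q$. So we may assume $i<q$. If $k$ has characteristic $p>0$, the theorem of Geisser and Levine \cite{GL} then gives
\begin{equation}\label{eqn:GL}
H^i(V,\Z/p^\nu(q))=0\qquad\text{for all }\nu\ge1.
\end{equation}

\emph{Case 1: $1\le i<q$.} Let $D$ be the cone of \eqref{eqn:u}. The group $H_r(D)$ is an extension of the kernel of $u_*$ in degree $r-1$ by the cokernel of $u_*$ in degree $r$. Since $r-1\le2q-3$, it is bounded by Proposition \ref{prop:bounded}. Let $o(x)\in H_r(D)$ be the image of $x$. We must show that $o(x)=0$.

Let $m$ be any prime power. By Proposition \ref{prop:finite} or \eqref{eqn:GL}, the reduction of $x$ modulo $m$ comes from $\wt H_r(\Um_q(V),\Z/m)$. Hence $o(x)$ vanishes in $H_r(D\otimes^{L}\Z/m)$. This means that $o(x)\in mH_r(D)$. An element of a bounded group which is divisible by every prime power is zero.

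\emph{Case 2: $i\le0$.} The cokernel of $u_*$ is bounded by Proposition \ref{prop:bounded}. It thus suffices to show that $H^i(V,\Z(q))$ is divisible, that is, that $x$ vanishes in $H^i(V,\Z/\ell(q))$ for every prime $\ell$. By \eqref{eqn:GL}, we may assume that $\ell$ is invertible in $k$. This group is then $H^i_{\et}(V,\mu_\ell^{\otimes q})$, which is zero for $i<0$.

If $i=0$, then $x$ comes from a class on a connected smooth scheme $Y$ of finite type over the prime field. The reductions of that class form an element of $H^0_{\et}(Y,\Z_\ell(q))$. This group is zero, because the cyclotomic character of $Y$ has infinite image. This completes the proof.
\end{proof}

\subsection{The smoothing lemma}

\begin{proof}[Proof of Theorem \ref{thm:Main-1}]
The group $\CH^q(V,0)$ is zero. For $n\ge1$, every class in $\CH^q(V,n)$ is of the form $u_*[z]$ by Theorem \ref{thm:Main-4}. It is represented by an sci-cycle by Proposition \ref{prop:cycle-map}.
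\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-2}]
We may assume that $n\ge1$ and, by Theorem \ref{thm:Main-1}, that $k$ is exceptional. In particular, $k$ has characteristic zero. Let $V'=V\otimes_kk(\sqrt{-1})$, with projection $\pi$ to $V=\Spec R$. Write a row over $V'$ as $f=g+\sqrt{-1}\,h$, with $g$ and $h$ rows over $V$. The rows $f$ for which $(g,h)$ is unimodular form a simplicial subset $B\simeq\Um_{2q}(V)$ of $\Row_q(V')$. Put $B^{\tr}=B\cap\Row^{\tr}_q(V')$. It contains $\Um_q(V')$.

\textbf{Claim.} \emph{For $a\le2q-1$, every map $\partial\Delta[a]\to B^{\tr}$ extends to $\Delta[a]$.}

By Lindel's theorem \cite{Lin}, projective modules of constant rank over a polynomial ring over $R$ are free. So the simplicial group ${\rm GL}_{2q}(\mathcal O(\Delta^\bullet_V))$ acts transitively on $B$, and $B$ is a Kan complex. It is $(2q-2)$-connected by \S\ref{sec:facts}(D). Hence the given map extends to a simplex $f=g+\sqrt{-1}\,h$ of $B$.

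Let $\Lambda$ and $\delta$ be as in the proof of Lemma \ref{lem:Bertini}. For a $q\times q$ matrix $\Phi$ with entries in $\Lambda$, put $f'=f+\delta\,h\Phi$. This replaces $g$ by $g+\delta\,h\Phi$, so $f'$ lies in $B$ and has the same proper faces as $f$. At a point where $h=0$, we have $f'=g\ne0$. At a point where $h\ne0$ and $\delta\ne0$, the $1$-jet of $f'$ is a surjective affine-linear function of $\Phi$. The dimension count of Lemma \ref{lem:Bertini} now shows that $f'$ is transverse for general $\Phi$. This proves the Claim.

By Theorem \ref{thm:Main-4}, we have $\pi^*x=u_*[z]$, where $z$ is supported on a finite simplicial subset $L\subset\Um_q(V')$ of dimension at most $n-1$. As $n\le2q-1$, the Claim shows that the inclusion $L\to B^{\tr}$ extends over the cone on $L$. So $z=\partial(\sum a_if_i)$ with all $f_i$ in $B^{\tr}$. By Proposition \ref{prop:cycle-map}, the cycle $\pm\sum a_i[Z(f_i)]$ represents $\pi^*x$.

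For $f\in B^{\tr}$, the scheme $Z(f)$ is disjoint from its conjugate $Z(\bar f)$, because $(g,h)$ is unimodular. Their union descends to a closed subscheme $Z\subset\Delta^n_V$, which is smooth and transverse to all faces. We have $\pi_*[Z(f)]=[Z]$. Therefore $2x=\pi_*\pi^*x$ is represented by a smooth cycle.
\end{proof}

\subsection{Projective varieties}
Our obstruction is that of Thom, in the form used by Atiyah and Hirzebruch \cite{AH}. Benoist and Ottem \cite{BO} applied it to classes of the kind below, in order to separate coniveau from strong coniveau. In this subsection, cohomology without a twist is singular cohomology of the complex points.

\begin{lem}\label{lem:Thom}
Let $X$ be a smooth complex variety. If $x\in\CH^q(X,1)$ is represented by a smooth cycle, then its Betti class in $H^{2q-1}(X,\Z)$ comes from the complex cobordism group $MU^{2q-1}(X)$.
\end{lem}

\begin{proof}
Put $Y=X\times\Delta^1$, and let $\partial Y$ be the union of its two proper faces. Let $\alpha$ be a smooth cycle representing $x$. Its two faces are the same cycle $\beta$, and the components of $\beta$ are smooth. Subtracting the degenerate cycle $\beta\times\Delta^1$, we may assume that both faces of $\alpha$ vanish.

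Write $\alpha=\sum a_iZ_i$ and let $W$ be its support. Since $W\cap\partial Y$ has codimension at least $q$ in $\partial Y$, we have $H^{2q-1}_{W\cap\partial Y}(\partial Y,\Z)=0$. So $H^{2q}_W(Y,\partial Y;\Z)$ injects into $H^{2q}_W(Y,\Z)$. The class of $\alpha$ lies in this subgroup. Its image in $H^{2q}(Y,\partial Y;\Z)=H^{2q-1}(X,\Z)$ is the Betti class of $x$.

Each $Z_i$ is a closed complex submanifold, so it has a class in $MU^{2q}_W(Y)$. By transversality, the restriction of this class to $MU^{2q}_{W\cap\partial Y}(\partial Y)$ is the sum of the classes of the components of $Z_i\cap\partial Y$. These components cancel in $\sum a_iZ_i$. Hence $\sum a_i[Z_i]$ lifts to $MU^{2q}_W(Y,\partial Y)$. By the injectivity above, any lift maps to the class of $\alpha$. We conclude by forgetting supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-3}]
Let $G=(\Z/\ell)^2$. The Godeaux--Serre construction \cite[Proposition 6.6]{AH} gives a smooth projective complex variety $X_0$ with a $G$-torsor, such that $H^*(BG,\Z/\ell)\to H^*(X_0,\Z/\ell)$ is injective in degrees at most $2\ell+2$. The torsor defines two classes $x_1,x_2\in H^1_{\et}(X_0,\mu_\ell)=H^1(X_0,\Z/\ell(1))$. Let
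\[
y\in H^3(X_0,\Z(2))=\CH^2(X_0,1)
\]
be the integral Bockstein of $x_1x_2$. It is killed by $\ell$.

Let $Q_0$ and $Q_1$ be the first two Milnor operations on singular cohomology modulo $\ell$, and put $y_a=Q_0x_a$ for $a=1,2$. The Betti class of $y$ modulo $\ell$ is $y_1x_2-x_1y_2$. The operation $Q_1$ is a derivation, with $Q_1x_a=y_a^\ell$ and $Q_1y_a=0$. It therefore sends this class to $y_1y_2^\ell-y_1^\ell y_2$, which is nonzero.

Let $X=X_0\times\P^N$ and $q=N+2$. Let $x\in\CH^q(X,1)$ be the product of $y$ and the class of a point. Then $Q_1$ does not kill the Betti class of $x$, so $x$ has order $\ell$. On the other hand, $Q_1$ kills every class which comes from complex cobordism, because it has odd degree and the cohomology of $MU$ is concentrated in even degrees. By Lemma \ref{lem:Thom}, the class $x$ is not represented by a smooth cycle. Finally, $\dim X+1-q=\dim X_0-1$ is less than $q$ for large $N$.
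\end{proof}

\end{document}
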